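# One microphone determines a manifold: passive imaging with unknown sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact Riemannian manifold is excited by point events that occur at Poisson times. Their positions, waveforms and statistics are unknown. The wave is recorded at one point, with unknown Gaussian noise added. We prove that in every dimension n ≥ 2, for a generic medium, this single time series almost surely determines the manifold, its metric, density and damping, and the position of the sensor. The events need only cover an arbitrarily small neighbourhood of the sensor. For Euclidean rooms, they need only cover a set of positive volume, located anywhere. In dimension one the statement is false.

## 1. Introduction

Blåsten, Helin, Kujanpää, Oksanen and Railo [1] pose the following problem. Pressure is measured at a single location, with little or no information about the sources. Can the geometry be recovered? They treat a one-dimensional pipe in which the random input is also recorded. They remark that such problems are in general severely underdetermined in dimensions two and higher.

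We solve the problem for noise made of independent point events, without recording the input. For such noise, dimension one is the case that fails.

### The model

A *medium* $\mathcal M=(M,g,\mu,x,\gamma)$ consists of:

- a smooth compact connected Riemannian manifold $(M,g)$, with possibly empty boundary and with interior $M^\circ$;
- a probability measure $\mu=\rho\,dV_g$, with $\rho$ smooth and positive;
- a sensor $x\in M^\circ$ and a damping constant $\gamma>0$.

Two media are *isomorphic* if they have the same $\gamma$ and some isometry matches their measures and sensors. A *room* is a medium in which $M$ is the closure of a domain in $\mathbb R^n$, $g$ is Euclidean and $\rho$ is constant.

Let $L=-\rho^{-1}\operatorname{div}(\rho\nabla)$, with the Neumann condition. For $n=1$ this is the operator of [1], with $\rho$ the cross-sectional area.

An *event* is a pair $(z,w)$, where $z\in M\setminus\{x\}$ and the *waveform* $w$ belongs to $\mathcal W=C_c^\infty(\mathbb R;\mathbb R)\setminus\{0\}$. Its *echo* is $h_{z,w}(t)=u(t,x)$, where
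$$
\big((\partial_t+\gamma)^2+L\big)u=w(t)\,\delta_z,\qquad u=0\ \text{ for } t\ll0 .
$$
Delta functions and kernels are taken with respect to $\mu$. This form of damping is customary in passive imaging [12].

A *noise* consists of two independent random objects. The first is a Poisson process $(t_k,z_k,w_k)$ of intensity $dt\otimes\nu$, where $\nu$ is any σ-finite Borel measure on events with
$$
\int\|h_{z,w}\|_{L^1(\mathbb R)}\,d\nu<\infty. \tag{1}
$$
The second is any stationary ergodic Gaussian random distribution $G$ on $\mathbb R$, possibly zero. The *recording* is
$$
Y(t)=\sum_k h_{z_k,w_k}(t-t_k)+G(t).
$$
By (1), the sum converges almost surely in $L^1_{\rm loc}$. The waveforms may be random, may depend arbitrarily on the position, and need not have a common bound on their duration. The total rate of events may be infinite.

We say that $\nu$ *covers* a Borel set $S\subset M$ if $\nu\{z\in C\}>0$ for every Borel set $C\subset S$ of positive volume.

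A medium is *nondegenerate* if:

- **(H1)** every eigenvalue of $L$ is simple and no eigenfunction vanishes at $x$;
- **(H2)** the periodic rays (geodesics reflected at the boundary) form a null set in $S^*M$.

Both conditions are generic. Simple spectrum and (H2) hold for a Baire-generic metric on any closed manifold of dimension at least two, with $\rho$ constant [13, 14]. They also hold for a generic room [15, 16]. Since nodal sets are null, (H1) then holds for almost every $x$.

### Results

**Theorem 1.** Let $\mathcal M_1$ be a nondegenerate medium of dimension $n\ge2$, and let $\mathcal M_2$ be any medium of dimension at most $n$. Give them arbitrary noises. Assume that either

- (a) $\nu_1$ covers a neighbourhood of $x_1$, or
- (b) both media are rooms and $\nu_1$ covers some set of positive volume.

If the two recordings have the same law, then the media are isomorphic. If moreover $\nu_1\{z\in C\}=0$ for every null set $C$, then the isomorphism also matches the laws of the two processes of events $(z_k,w_k(\cdot-t_k))$.

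**Corollary.** There is one map $\mathcal R$, from $\mathcal D'(0,\infty)$ to isomorphism classes of media, such that
$$
\mathcal R\big(Y|_{(0,\infty)}\big)=\mathcal M\quad\text{almost surely}
$$
for every nondegenerate medium of dimension at least two and every noise covering a neighbourhood of the sensor. There is likewise one map that works for every nondegenerate room of dimension at least two and every noise covering a set of positive volume.

Thus the dimension, the topology and the boundary need not be known. The core of the proof is deterministic.

**Theorem 2.** Let $\mathcal M_1$ be nondegenerate of dimension $n\ge2$, and let $\mathcal M_2$ be any medium of dimension at most $n$. Let $S\subset M_1$ be a Borel set. Suppose that for almost every $z\in S$, at least one echo $h_{z,w}$ of $\mathcal M_1$ is also an echo of $\mathcal M_2$. Assume that either (a) $S$ is a neighbourhood of $x_1$, or (b) both media are rooms and $S$ has positive volume. Then the media are isomorphic.

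Section 7 shows that one cannot drop $n\geq2$, nondegeneracy, or the proximity to the sensor in (a). These are uniqueness theorems for an infinitely long recording. We make no claim about stability or about purely Gaussian noise.

### Previous results

*Ambient noise.* Helin, Lassas, Oksanen and Saksala [2] recover a non-trapping metric on $\mathbb R^n$ from the wave generated by one realization of white noise. The statistics are known and the receivers fill an open set. Müller and Hohage [3] allow an unknown source strength, and recover a potential from covariances on two hypersurfaces.

*Point sources at unknown positions.* See Lassas and Saksala [4], de Hoop, Ilmavirta, Lassas and Saksala [5] (who include Poisson sources), and Ilmavirta, Saksala, Tarikere and Uhlmann [6]. There the sources are delta impulses, and the receivers fill an open set or the whole boundary.

*One passive deterministic measurement.* Feizmohammadi [7] treats dimension one. Feizmohammadi and Krupchyk [8] recover a potential on a known manifold from observations on an open set, under observability conditions.

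*Pointwise measurements.* Tzou [9] recovers a manifold from one receiver, using a nonlinear equation and chosen sources. Wang, Wyman and Xi [10] recover a metric with simple spectrum on a known manifold by striking and listening at every point.

To my knowledge, no earlier theorem determines a general manifold of dimension at least two from linear waves observed at one point. Theorem 1 does so without knowledge of the source positions, times, waveforms or statistics.

### The idea

The Fourier transform of an echo is the transform of the waveform times a Green function. The waveform contributes only $O(R)$ zeros in a disc of radius $R$, while the Green function has about $R^n$ poles. We show that the zeros which cannot come from a waveform provide coordinates for the source position. In these coordinates the Green function satisfies two differential equations, one from each medium. Nondegeneracy forces the equations to coincide.

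The use of zeros is in the spirit of blind deconvolution in signal processing [17, 18]. The last step is the boundary control method of Belishev and Kurylev [25].

## 2. Preliminaries

Write $\hat f(\omega)=\int e^{i\omega t}f(t)\,dt$. Let $0=\omega_0^2<\omega_1^2\le\cdots$ be the eigenvalues of $L$, with real orthonormal eigenfunctions $\phi_j$ and $\phi_0=1$.

We use the following standard facts. Weyl's law gives $\#\{j:\omega_j\le R\}\sim cR^n$. The $C^k$ norms of $\phi_j$ grow polynomially. The $\phi_j$ separate the points of $M$. Expansions of functions in $C_c^\infty(M^\circ)$ converge in $C^\infty$, so
$$
\text{at each interior point, the $k$-jets of the $\phi_j$ span all $k$-jets.} \tag{2}
$$

A smooth function is *flat* at a point if it vanishes there to infinite order. By Aronszajn's theorem [21], a nonzero solution of $(L-\lambda)u=0$ on a connected open subset of $M^\circ$ is nowhere flat. We also use this elementary fact:

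**(D)** A smooth function that vanishes on a measurable set $E$ is flat at every Lebesgue density point of $E$.

Indeed, a nonzero leading Taylor term would make the function nonzero in a small open cone.

### The Green function

For $z\ne x$ put
$$
m(\omega,z)=\big((L-\omega^2)^{-1}\delta_x\big)(z).
$$
This is an even meromorphic function of $\omega$ with values in $C^\infty(M\setminus\{x\})$. Its singular part at an eigenvalue $\lambda$ is $P_\lambda(x,z)/(\lambda-\omega^2)$, where $P_\lambda$ is the kernel of the spectral projection. In particular,
$$
\omega^2m(\omega,z)\big|_{\omega=0}=-1 . \tag{3}
$$
For $s>0$ we have $m(is,z)>0$. If $n\ge2$, the leading singularity at $x$ does not depend on $s$, so
$$
m(is,z)\to\infty,\qquad m(is,z)/m(i,z)\to1\qquad\text{as } z\to x. \tag{4}
$$
Iterating the resolvent identity gives, for large $K$,
$$
m(\omega,z)=\sum_{k<K}(\omega^2+1)^k\big((L+1)^{-k-1}\delta_x\big)(z)+(\omega^2+1)^K\sum_j\frac{\phi_j(x)\phi_j(z)}{(\omega_j^2+1)^K(\omega_j^2-\omega^2)} . \tag{5}
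$$
By the symmetry of the resolvent kernel,
$$
\hat h_{z,w}(\omega)=\hat w(\omega)\,m(\omega+i\gamma,z). \tag{6}
$$
By (5) and (6), every echo is a nonzero Schwartz function, and $(z,w)\mapsto h_{z,w}$ is a Borel map into $L^1(\mathbb R)$. They also show that (1) holds for a fixed waveform and a bounded density of positions.

### The field generated by waveforms

Let $\mathcal A=\{\hat a:a\in C_c^\infty(\mathbb R;\mathbb C)\}$, and let $\mathcal K$ be the field of quotients of elements of $\mathcal A$. It contains the polynomials and is invariant under complex translations. By Jensen's formula, a nonzero element of $\mathcal A$ has $O(R)$ zeros in $|\omega|\le R$. By Hadamard factorization, an element of $\mathcal K$ without zeros or poles has the form $e^{a+b\omega}$.

Call a meromorphic function on $\mathbb C$ *of bounded type* if, in each of the open upper and lower half-planes, it is a quotient of bounded holomorphic functions. Such functions form a field containing $\mathcal A$.

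**Lemma 3.**

1. Every derivative $\partial_z^\alpha m(\cdot,z)$ is of bounded type.
2. If $f$ is of bounded type and $Af$ is entire for some nonzero $A\in\mathcal A$, then $f\in\mathcal K$.

*Proof.* (1) By (5), it suffices to treat $\sum c_j\,\omega/(\omega_j^2-\omega^2)$ with real summable $c_j$. Each function $\omega/(\omega_j^2-\omega^2)$ maps each half-plane into itself. So the sum is a difference of two functions whose imaginary parts have a fixed sign in each half-plane. Such functions are of bounded type.

(2) By Krein's theorem [19, Lecture 16], an entire function $F$ of bounded type has exponential type and satisfies $\int_{\mathbb R}\log^+|F(t)|\,(1+t^2)^{-1}dt<\infty$. For such an $F$, the Beurling–Malliavin theorem [20] gives an entire $E\not\equiv0$ of exponential type with $E$ and $EF$ bounded on $\mathbb R$.

Apply this to $F=Af$. By the Paley–Wiener theorem, $AEF$ and $A^2E$ belong to $\mathcal A$. Their quotient is $f$. ∎

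## 3. The Green function satisfies only one equation

In this section the medium is nondegenerate and $n\ge2$. A ray is *regular* if it is defined for all time and has only transversal reflections, finitely many in each bounded time interval. Almost every ray is regular [22, §1.3].

The next lemma is essentially known; compare [22, §1.8].

**Lemma 4.** For almost every $(z,\xi)\in S^*M^\circ$, the ray from $(z,\xi)$ does not pass through $z$ at any time $t\ne0$.

*Proof.* By time reversal, consider only $t>0$. Let $\varphi_t$ be the ray flow. Suppose a regular ray returns to its starting point at time $t_0$. In local coordinates, require the displacement from the starting point to be orthogonal to this ray's return velocity. For nearby initial data, the implicit function theorem gives a unique smooth time $\tau(z,\xi)$ near $t_0$ at which this holds.

Write $(y,\eta)=\varphi_{\tau(z,\xi)}(z,\xi)$. The returning regular rays are covered by countably many sets of the form $E=\{y=z\}$. By (H2), it suffices to show that every density point $(z_0,\xi_0)$ of $E$ is periodic.

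The flow preserves the contact form, so
$$
\eta\cdot dy=\xi\cdot dz+d\tau .
$$
By (D), $y-z$ is flat at $(z_0,\xi_0)$. Taking exterior derivatives shows that $\sum_k d(\eta_k-\xi_k)\wedge dz^k$ is flat there. Hence, on the sphere $S^*_{z_0}M$, the function $\eta-\xi$ equals a constant covector $c$ up to an error that is flat at $\xi_0$.

Since $|\eta|=|\xi|=1$, the function $2\langle\xi,c\rangle+|c|^2$ on this sphere is flat at $\xi_0$. As $n\ge2$, this forces $c=0$. So the ray is periodic. ∎

**Lemma 5.** For almost every $z\in M^\circ\setminus\{x\}$ the following holds. Let $Q=\sum_{|\alpha|\le2}c_\alpha(\omega)\partial^\alpha$ with $c_\alpha\in\mathcal K$, and suppose that $(Qm)(\omega,z)=0$ identically in $\omega$. Then $Q=\kappa\,(L-\omega^2)$ at $z$, for some $\kappa\in\mathcal K$.

*Proof.* By Lemma 4 and Fubini's theorem, we may assume that for almost every $\theta\in S_z^*M$ the ray through $(z,\theta)$ is regular and meets $z$ only at time $0$.

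Use normal coordinates at $z$. Let $p_1,\dots,p_q$ be a basis of the harmonic polynomials of degree at most two, with $p_k$ homogeneous of degree $d_k$. Subtract from $Q$ the multiple of $L-\omega^2$ that makes its second-order part trace-free. Clear denominators and multiply by $\omega^2$. We obtain
$$
\sum_k\hat a_k(\omega)\,p_k(\partial)m(\omega,z)=0 , \tag{7}
$$
where $a_k\in C_c^\infty(-T,T)$ for some $T$, and $\hat a_k(\omega)=O(\omega^2)$ at $0$. We must show that every $a_k$ vanishes.

Take residues in (7) and use (H1). This gives
$$
\sum_k\hat a_k(\pm\omega_j)\,p_k(\partial)\phi_j(z)=0\qquad(j\ge1).
$$
Let $v$ solve $(\partial_t^2+L)v=0$ with the Neumann condition and Cauchy data in $\mathcal E'(M^\circ)$. Put $V_k(t)=p_k(\partial)v(t,z)$, a distribution in $t$. Expand $v$ in eigenfunctions. The last identity, together with the double zero of $\hat a_k$ at $0$, gives
$$
\sum_k a_k*V_k=0. \tag{8}
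$$

We apply (8) to a plane pulse. Fix a non-returning direction $\theta$. Let $\ell$ be the signed distance to a hypersurface through $z$, with $d\ell(z)=\theta$. Choose
$$
v(0)=\chi\,\delta(\ell),\qquad \partial_tv(0)=-\chi\,\delta'(\ell),
$$
where $\chi$ is a cutoff equal to one near $z$. For $|t|<\varepsilon$, the progressing wave expansion gives
$$
v=\beta\,\delta(\ell-t)+\sum_{\pm}\sum_{l=0}^{K}\beta_l^\pm\,(\ell\pm t)_+^l+v_K .
$$
Here the coefficients are smooth, $\beta(0,z)=1$, and $v_K\in C^2$ for large $K$.

The singularities of $v$ follow the rays normal to $\{\ell=0\}\cap\operatorname{supp}\chi$, including their transversal reflections [23]. Keeping $\varepsilon$ fixed, shrink $\operatorname{supp}\chi$ until these rays reflect transversally for $|t|\le 3T$ and avoid $z$ for $\varepsilon/2\le|t|\le3T$. Then, on $(-3T,3T)$,
$$
V_k=(-\partial_t)^{d_k}\big(p_k(\theta)\,\delta+r_{k,\theta}\big)
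$$
with $r_{k,\theta}$ locally bounded. Setting $b_k=(-\partial_t)^{d_k}a_k$, we get from (8)
$$
\sum_k p_k(\theta)\,b_k+\sum_k r_{k,\theta}*b_k=0\quad\text{on }(-T,T). \tag{9}
$$

The $p_k$ are linearly independent on the unit sphere, and the non-returning directions are dense. So we can choose such directions $\theta_1,\dots,\theta_q$ for which the matrix $(p_k(\theta_l))$ is invertible. The $q$ equations (9) say that $b=(b_k)$ is in the kernel of an invertible operator plus a compact operator on $L^2(-T,T)^q$. This kernel is finite-dimensional.

We finish as in Bardos, Lebeau and Rauch [24]. Every derivative of $b$ lies in the same kernel. Hence $b$ solves a nontrivial differential equation with constant coefficients. Since $b$ has compact support, $b=0$. Therefore every $a_k$ vanishes. ∎

## 4. Removing the unknown waveforms

Let $\mathcal M_1,\mathcal M_2$ have the same dimension $n\ge2$, with $\mathcal M_1$ nondegenerate. Call $z\in M_1\setminus\{x_1\}$ and $z'\in M_2\setminus\{x_2\}$ *related* if
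$$
m_2(\cdot,z')/m_1(\cdot,z)\in\mathcal K .
$$
Nothing is assumed about how $z'$ or this quotient depends on $z$.

**Proposition 6.** There are a Borel null set $N\subset M_1$ and a single function $\sigma\in\mathcal K$, with $\sigma(0)=1$, that have the following property. If $z\notin N$ is related to $z'$, then both points are interior, and there is a local diffeomorphism $\Phi$ with $\Phi(z)=z'$ such that
$$
\Phi^*g_2-g_1\qquad\text{and}\qquad m_2(\omega,\Phi(\cdot))-\sigma(\omega)\,m_1(\omega,\cdot)
$$
are flat at $z$, identically in $\omega$.

*Proof.* Initially let $N$ contain $\partial M_1$, $x_1$ and the exceptional set of Lemma 5. To *trim* a measurable set $E\subset M_1$ means to add to $N$ the points of $E$ that are not density points of $E$. We shall enlarge $N$ by countably many null sets, all depending only on the two media.

**Step 1: branches of zeros.** Choose an entire function $D\not\equiv0$ such that $F_i=Dm_i$ is entire in $\omega$ for $i=1,2$. By (3), $F_i(\cdot,z)$ is never identically zero. Let $F$ denote either $F_i$.

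A zero of $F(\cdot,z)$ of multiplicity $p$ is a simple zero of $\partial_\omega^{p-1}F(\cdot,z)$. By the implicit function theorem, the set
$$
\{(\omega,y):\partial_\omega^{p-1}F=0,\ \partial_\omega^pF\ne0\}
$$
is covered by countably many smooth graphs $\omega=\zeta(y)$. Fix such graphs for every $p$, and call them *branches of order $p$*. Let $E_\zeta$ be the set of $y$ for which $\zeta(y)$ is a zero of $F(\cdot,y)$ of multiplicity $p$.

Taylor's formula gives
$$
F(\omega,y)=U(\omega,y)(\omega-\zeta(y))^p+\sum_{l<p}c_l(y)(\omega-\zeta(y))^l,
$$
where $U(\zeta(y),y)\ne0$ and the smooth functions $c_l$ vanish on $E_\zeta$. At a density point $z$ of $E_\zeta$, the $c_l$ are flat. Therefore, for $|\alpha|\ge1$,
$$
\Big[\partial_y^\alpha\log F(\omega,y)-p\,\partial_y^\alpha\log(\omega-\zeta(y))\Big]_{y=z}\quad\text{is holomorphic near }\omega=\zeta(z). \tag{10}
$$
In particular, $\partial^\alpha\log F(\cdot,z)$ has a pole of order at most $|\alpha|$ there.

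Trim $E_\zeta$ for every branch of $F_1$.

**Step 2: zeros give coordinates.** Let $z\notin N$ be related to $z'$. Then
$$
A_1F_1(\cdot,z)=A_2F_2(\cdot,z')
$$
for some nonzero $A_1,A_2\in\mathcal A$. Put $A=A_1A_2$. Away from the zeros of $A$, the functions $F_1(\cdot,z)$ and $F_2(\cdot,z')$ have the same zeros with the same multiplicities. Call these the *shared zeros*. For each shared zero choose branches $\zeta$ of $F_1$ and $\zeta'$ of $F_2$ through it, of the same order, so that
$$
z\in E_\zeta,\qquad z'\in E_{\zeta'},\qquad \zeta(z)=\zeta'(z').
$$

We claim that the real and imaginary parts of the differentials $d\zeta(z)$ span $T_z^*M_1$. Suppose that a real vector $v$ annihilates all of them. By (10), the function
$$
r=\partial_v\log F_1(\cdot,z)=\frac{\partial_vm_1(\cdot,z)}{m_1(\cdot,z)}
$$
is holomorphic at the shared zeros. Its remaining poles are simple and lie at zeros of $A$. Thus $Ar$ is entire, and $r\in\mathcal K$ by Lemma 3. Lemma 5, applied to $Q=\partial_v-r$, gives $v=0$. This proves the claim.

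Choose $n$ of the functions $\operatorname{Re}\zeta,\operatorname{Im}\zeta$ that form a chart $f$ on a neighbourhood of $z$. Take this neighbourhood from a fixed countable base. Let $f'$ be the corresponding $n$-tuple built from the branches $\zeta'$. Then
$$
z=\Psi(z'),\qquad \Psi=f^{-1}\circ f' .
$$
Only countably many smooth maps $\Psi$ can arise in this way. For each of them, add to $N$ its critical values and the images of points of $\partial M_2$. These sets are null by Sard's theorem.

Taking local inverses, we get a countable family of local diffeomorphisms $\Phi$ from $M_1^\circ\setminus\{x_1\}$ to $M_2^\circ\setminus\{x_2\}$. Every related pair with $z\notin N$ satisfies $z'=\Phi(z)$ for some member of this family.

**Step 3: derivatives of the quotient lie in $\mathcal K$.** For all $\Phi,\zeta,\zeta'$, trim the sets $\Phi^{-1}(E_{\zeta'})$ and $\{\zeta=\zeta'\circ\Phi\}$. Define
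$$
\sigma_\Phi(\omega,y)=\frac{m_2(\omega,\Phi(y))}{m_1(\omega,y)}=\frac{F_2(\omega,\Phi(y))}{F_1(\omega,y)}.
$$
Let $z\notin N$ be related to $\Phi(z)$, and let $A$ be as in Step 2.

For a shared zero, (D) shows that $\zeta$ and $\zeta'\circ\Phi$ have the same Taylor series at $z$. By (10), their contributions to the poles of $\partial^\alpha\log\sigma_\Phi(\cdot,z)$ cancel. All other poles lie at zeros of $A$ and have order at most $|\alpha|$. So $A^{|\alpha|}\partial^\alpha\log\sigma_\Phi(\cdot,z)$ is entire.

The function $\partial^\alpha\log\sigma_\Phi(\cdot,z)$ is a rational expression in derivatives of $m_1$ and $m_2$. Lemma 3 therefore gives
$$
\partial^\alpha\log\sigma_\Phi(\cdot,z)\in\mathcal K\qquad(|\alpha|\ge1). \tag{11}
$$

**Step 4: comparing the two equations.** Put $\tilde L=\Phi^*L_2$ and $\tilde g=\Phi^*g_2$. The operator
$$
Q=\sigma_\Phi^{-1}\circ(\tilde L-\omega^2)\circ\sigma_\Phi=\tilde L-\omega^2-2\langle d\log\sigma_\Phi,d\,\cdot\,\rangle_{\tilde g}+\sigma_\Phi^{-1}(\tilde L\sigma_\Phi)
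$$
annihilates $m_1$. By (11), its coefficients at $z$ lie in $\mathcal K$. Lemma 5 gives
$$
Q=\kappa\,(L_1-\omega^2)\quad\text{at } z.
$$
The second-order terms show that $\kappa$ does not depend on $\omega$. The first-order terms then show that $d\log\sigma_\Phi(\omega,z)$ does not depend on $\omega$. But $\sigma_\Phi(0,y)=1$ for all $y$, by (3). Hence $d\sigma_\Phi(\cdot,z)\equiv0$.

Trim all the sets $\{y:d\sigma_\Phi(\cdot,y)\equiv0\}$. If $z$ is still outside $N$, then (D) shows that all spatial derivatives of $\sigma_\Phi$ vanish at $z$. Thus $Q=\tilde L-\omega^2$ at $z$. The zeroth-order terms now give $\kappa=1$, so $\tilde g=g_1$ at $z$.

Finally, trim all the sets $\{\Phi^*g_2=g_1\}$. For $z\notin N$ related to $\Phi(z)$, the difference $\Phi^*g_2-g_1$ is now flat at $z$, and
$$
\partial_y^\alpha\big[m_2(\omega,\Phi(y))\big]_{y=z}=\sigma_\Phi(\omega,z)\,\partial^\alpha m_1(\omega,z)\qquad\text{for all }\alpha. \tag{12}
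$$

**Step 5: the quotient is the same for all pairs.** Fix $\omega_*\in\mathbb C$. Let $o_i$ be the order of $m_i$ at $\omega_*$, as a meromorphic function with values in $C^\infty(M_i\setminus\{x_i\})$. Its leading Laurent coefficient is a nonzero solution of $(L_i-\omega_*^2)u=0$ on the connected set $M_i^\circ\setminus\{x_i\}$. It is therefore nowhere flat.

So at every point of this set, $o_i$ is the smallest order at $\omega_*$ among all spatial derivatives of $m_i$. By (12), the order of $\sigma_\Phi(\cdot,z)$ at $\omega_*$ is $o_2-o_1$. This does not depend on the related pair.

The quotient of any two of the functions $\sigma_\Phi(\cdot,z)$ is thus an element of $\mathcal K$ without zeros or poles. It is even and equals one at $0$, so it is identically one. Let $\sigma$ be the common function, or $\sigma=1$ if there are no such pairs. ∎

## 5. Proof of Theorem 2

Write $\omega_j^2,\phi_j$ for the eigenvalues and eigenfunctions of $L_1$.

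### Damping and dimension

By (6), for almost every $z\in S$ there are $w,z',w'$ with
$$
\hat w(\omega)\,m_1(\omega+i\gamma_1,z)=\widehat{w'}(\omega)\,m_2(\omega+i\gamma_2,z').
$$
Choose such a $z$ outside all nodal sets. By (H1) and Weyl's law, the left side has at least $cR^n-O(R)$ poles in $|\omega|\le R$ for large $R$. They lie on the line $\operatorname{Im}\omega=-\gamma_1$. The right side has $O(R^{\dim M_2})$ poles there, on the line $\operatorname{Im}\omega=-\gamma_2$.

Since $n\ge2$, we get $\gamma_1=\gamma_2$ and $\dim M_2=n$. After translating $\omega$, almost every $z\in S$ is related to some $z'$.

Let $\sigma$ be given by Proposition 6. Call $z\in M_1^\circ\setminus\{x_1\}$ *good* if there are $z'\in M_2^\circ\setminus\{x_2\}$ and a linear isometry $I:T_zM_1\to T_{z'}M_2$ with
$$
m_2(\cdot,z')=\sigma\,m_1(\cdot,z),\qquad dm_2(\cdot,z')\circ I=\sigma\,dm_1(\cdot,z). \tag{13}
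$$
In case (a), good points are dense near $x_1$. We next show the same in case (b).

### Rooms

Let $\Omega_i=M_i^\circ$. Take one related pair with $z\notin N$. Since $\Phi^*g_2-g_1$ is flat at $z$, the Christoffel symbols $(d\Phi)^{-1}\partial^2\Phi$ of $\Phi^*g_2$ are flat there. So $\Phi$ agrees to infinite order with a rigid motion. Move $\Omega_2$ so that this motion is the identity.

Let $W$ be the component of $(\Omega_1\setminus\{x_1\})\cap\Omega_2$ containing $z$. The function $m_2-\sigma m_1$ is real-analytic on the connected set $W\setminus\{x_2\}$ and flat at $z$. It therefore vanishes on that set.

Suppose $W\ne\Omega_1\setminus\{x_1\}$. Then $W$ has a boundary point $y\in\Omega_1\setminus\{x_1\}$, and necessarily $y\in\partial\Omega_2$. Let $v$ be the unit normal to $\partial\Omega_2$ at $y$. The Neumann condition for $m_2$ gives $\partial_vm_1(\cdot,y)\equiv0$. By (H1), $\partial_v\phi_j(y)=0$ for all $j$. This contradicts (2).

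Hence $W=\Omega_1\setminus\{x_1\}$, and good points are dense near $x_1$. From now on we treat (a) and (b) together.

### A neighbourhood of the sensor

Let $z\to x_1$ through good points. By (13), $0<\sigma(is)<\infty$ for $s>0$. By (4), $m_2(i,z')\to\infty$, so $z'\to x_2$. The second limit in (4), applied to both media, gives $\sigma(is)=\sigma(i)$. Thus $\sigma\equiv\sigma(0)=1$.

Let $P_j$ be the kernel of the projection onto $\ker(L_2-\omega_j^2)$, and put
$$
\psi_j=P_j(x_2,\cdot)/\phi_j(x_1).
$$
Comparing singular parts in (13) gives
$$
\psi_j(z')=\phi_j(z),\qquad d\psi_j(z')\circ I=d\phi_j(z).
$$
Pass to the limit along a sequence on which the isometries $I$ converge. The same identities then hold at $(x_1,x_2)$. In particular,
$$
\|\psi_j\|^2=P_j(x_2,x_2)/\phi_j(x_1)^2=1 .
$$
So $J\phi_j=\psi_j$ defines a linear isometry $J:L^2(M_1)\to L^2(M_2)$. It intertwines $L_1$ and $L_2$, and $J1=1$.

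By (2), some $n$ of the $\phi_j$ are coordinates at $x_1$. The corresponding $\psi_j$ are then coordinates at $x_2$. Matching these coordinates defines a diffeomorphism $\Phi$ on a small ball $V$ about $x_1$. It satisfies $\Phi(x_1)=x_2$, and $\Phi(z)=z'$ at good points. By density,
$$
\psi_j\circ\Phi=\phi_j\ \text{ on } V,\qquad m_2(\omega,\Phi(\cdot))=m_1(\omega,\cdot)\ \text{ on } V\setminus\{x_1\}.
$$
The first identity and (2) give $\Phi^*L_2=L_1$. Hence $\Phi$ is an isometry and $\Phi^*\mu_2=c\mu_1$ on $V$ for a constant $c$. Apply $L_1-\omega^2$ to the second identity, in the sense of distributions on $V$. Comparing the delta functions gives $c=1$.

For every $f\in L^2(M_1)$ we have $(Jf)\circ\Phi=f$ on $V$. If $f$ is supported in $V$, equality of norms forces $Jf$ to vanish outside $\Phi(V)$. So the range of $J$ contains $L^2(\Phi(V))$.

The orthogonal complement of the range is spanned by eigenfunctions of $L_2$. They vanish on $\Phi(V)$, hence everywhere. Thus $J$ is unitary.

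### The whole manifold

What remains is a version of the boundary control method [25]. We include it because the boundary is unknown.

We use approximate controllability, a standard consequence of Tataru's unique continuation theorem [26]; see [2, 27]. Consider solutions of $(\partial_t^2+L)u=f$ with zero initial data and $f\in L^2((0,s)\times B(p,\varepsilon))$. Their values at time $s$ form a dense subspace of $L^2(B(p,s+\varepsilon))$. We need this only for small interior balls.

Call an open set $V\subset M_1^\circ$ *matched* if there is an isometry $\Phi$ of $V$ onto an open subset of $M_2^\circ$ with $\psi_j\circ\Phi=\phi_j$ for all $j$. Both eigenbases separate points. So these isometries are compatible, and the union $O$ of all matched sets is matched. It is nonempty.

For matched $V$, a function $f$ vanishes on $V$ exactly when $Jf$ vanishes on $\Phi(V)$. Since $J$ is unitary, $JL^2(V)=L^2(\Phi(V))$.

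We show that $O$ is closed in $M_1^\circ$. Let $z_k\in O$ converge to $z\in M_1^\circ$. Along a subsequence, $\Phi(z_k)\to z'$ and $d\Phi(z_k)$ converges to a linear isometry $I$. Then $d\psi_j(z')\circ I=d\phi_j(z)$ for all $j$. If $z'$ were a boundary point, the Neumann condition would contradict (2) at $z$. So $z'$ is interior.

Choose $r>0$ so small that all balls of radius $4r$ centred within $2r$ of $z$ or $z'$ are interior normal balls. Take $y=z_k$ with $d(y,z)<r$ and $d(\Phi(y),z')<r$. Apply approximate controllability to sources in small matched balls. For $p$ near $y$ and $0<s\le4r$, it gives
$$
JL^2(B(p,s))=L^2(B(\Phi(p),s)).
$$
Let $B$ and $B'$ be the closed balls of radius $2r$ about $y$ and $\Phi(y)$. Then $J$ maps $L^2(B)$ onto $L^2(B')$. On these spaces it conjugates multiplication by $d(p,\cdot)$ to multiplication by $d(\Phi(p),\cdot)$, since it matches their spectral projections.

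These functions separate points. Indeed, a point $q\in B\setminus\{y\}$ is determined by the value and gradient of $p\mapsto d(p,q)$ at $y$, and likewise in $B'$. By the Stone–Weierstrass theorem, conjugation by $J$ is an algebra isomorphism $C(B)\to C(B')$. It is therefore induced by a homeomorphism $\Theta:B\to B'$.

Since $J1=1$, we have $J1_B=1_{B'}$, and so
$$
1_{B'}\psi_j=J(1_B\phi_j)=1_{B'}\,\phi_j\circ\Theta^{-1}.
$$
By (2), $\Theta$ is a diffeomorphism between the open balls and intertwines $L_1$ and $L_2$. It is thus an isometry, and $z\in O$.

Hence $O=M_1^\circ$. The same argument applied to $J^{-1}$ shows that $\Phi(O)=M_2^\circ$. The isometry of interiors extends to the metric completions $M_1$ and $M_2$, and the extension is smooth in boundary normal coordinates. It maps $x_1$ to $x_2$. It also matches the measures, because $\Phi^*L_2=L_1$ and both have mass one. ∎

## 6. Proof of Theorem 1 and the corollary

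### The law of the recording determines the echoes

Let $\Pi$ be the image of $dt\otimes\nu$ under $(t,z,w)\mapsto h_{z,w}(\cdot-t)$. It is a Borel measure on $L^1(\mathbb R)\setminus\{0\}$. For a real test function $f$, condition (1) gives
$$
\int|\langle h,f\rangle|\,d\Pi(h)\le\|f\|_{L^1}\int\|h_{z,w}\|_{L^1}\,d\nu<\infty .
$$
The exponential formula for Poisson processes gives
$$
\mathbb E\,e^{i\langle Y,f\rangle}=\mathbb E\,e^{i\langle G,f\rangle}\,\exp\int\big(e^{i\langle h,f\rangle}-1\big)\,d\Pi(h).
$$
Fix a sequentially dense family $f_1,f_2,\dots$ in $C_c^\infty(\mathbb R;\mathbb R)$. The vector $(\langle Y,f_l\rangle)_{l\le k}$ is infinitely divisible. Its Lévy measure is the image of $\Pi$ under $h\mapsto(\langle h,f_l\rangle)_{l\le k}$, restricted to $\mathbb R^k\setminus\{0\}$. By uniqueness in the Lévy–Khintchine formula [28, Theorem 8.1], the law of $Y$ determines all these measures, whatever $G$ is.

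On each set $\{|\langle h,f_l\rangle|>1/k\}$, the measure $\Pi$ is finite and its finite-dimensional marginals are now known. The functionals $\langle\cdot,f_l\rangle$ generate the Borel σ-algebra of $L^1$, and these sets cover $L^1\setminus\{0\}$. So the law of $Y$ determines $\Pi$. In Theorem 1 we therefore have $\Pi_1=\Pi_2$.

### The medium

Let $S$ be the set covered by $\nu_1$. Let $H_2\subset L^1$ be the set of all echoes of $\mathcal M_2$. Let $S'$ be the set of points of $M_1$ that have an echo in $H_2$. Both $H_2$ and $S'$ are analytic sets in the sense of [29], so $S'$ is Lebesgue measurable.

Suppose $S\setminus S'$ contains a compact set $C$ of positive volume. The echoes from $C$ form an analytic set disjoint from $H_2$. By Lusin's separation theorem, some Borel set contains the first set and misses $H_2$. Translates of echoes are echoes from the same point. So this Borel set has positive $\Pi_1$-measure and zero $\Pi_2$-measure, a contradiction.

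Thus almost every point of $S$ lies in $S'$, and Theorem 2 applies.

### The sources

Identify the two media, and apply Proposition 6 to this medium and itself. Every point is related to itself, so $\sigma=1$.

Suppose that $z\notin N$ and $h_{z,w}=h_{z',w'}$. Then $m(\cdot,z)=m(\cdot,z')$. By (H1), $\phi_j(z)=\phi_j(z')$ for all $j$. Hence $z=z'$, and then $w=w'$.

Let $\tilde\nu_i$ be the intensity of the Poisson process $(z_k,w_k(\cdot-t_k))$ for the $i$th noise. Its image under the echo map $h$ is $\Pi_i$. For a Borel set $C\subset X=(M\setminus N)\times\mathcal W$, we have just shown that $h$ is injective on $C$ and $h^{-1}(h(C))=C$. The set $h(C)$ is Borel by the Lusin–Souslin theorem [29].

It follows that $\tilde\nu_1(C)=\tilde\nu_2(C)$. Under the extra hypothesis on $\nu_1$, both measures give the complement of $X$ the mass $\Pi_1(L^1\setminus h(X))=0$. So $\tilde\nu_1=\tilde\nu_2$. This proves Theorem 1. ∎

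### One realization suffices

Time translation is mixing for the Poisson process and ergodic for $G$. Since the two are independent, $Y$ is stationary and ergodic. Choose $s_l$ so that $f_l(\cdot-s)$ is supported in $(0,\infty)$ for $s\ge s_l$. By Birkhoff's theorem, almost surely,
$$
\lim_{T\to\infty}\frac1T\int_{s_l}^{s_l+T}e^{i\langle Y,f_l(\cdot-s)\rangle}\,ds=\mathbb E\,e^{i\langle Y,f_l\rangle}\qquad\text{for all } l .
$$
These numbers determine the law of $Y$.

Given an element of $\mathcal D'(0,\infty)$, form these limits. If they come from a medium and a noise in the class under consideration, let $\mathcal R$ be the isomorphism class of that medium. Otherwise define $\mathcal R$ arbitrarily. This is well defined by Theorem 1, applied with the candidate of larger dimension as $\mathcal M_1$. The corollary follows. ∎

## 7. The hypotheses cannot be dropped

### Dimension one and degenerate media

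Suppose that
$$
m(\omega,z)=a(\omega,z)/b(\omega), \tag{14}
$$
where $a(\cdot,z)$ and $b$ are Fourier transforms of real compactly supported distributions.

Every pipe, meaning every medium on an interval, has this form. There $a$ is a product of solutions of initial value problems for $L-\omega^2$, and $b$ is their Wronskian.

Every round three-sphere also has this form. For radius one,
$$
m(\omega,z)=c\,\frac{k^{-1}\sin k(\pi-d)}{\sin d\;\,k^{-1}\sin k\pi},\qquad k^2=\omega^2+1,\quad d=d(x,z).
$$

Take any two of these media with the same $\gamma$, and fix $w_0\in\mathcal W$. At the times of a rate-one Poisson process, draw $(z,z')$ from $\mu_1\otimes\mu_2$. Place an event at $z$ in the first medium and at $z'$ in the second, with waveforms
$$
\hat w(\omega)=\hat w_0(\omega)\,b_1(\omega+i\gamma)\,a_2(\omega+i\gamma,z'),\qquad
\widehat{w'}(\omega)=\hat w_0(\omega)\,b_2(\omega+i\gamma)\,a_1(\omega+i\gamma,z).
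$$
By (6), the two echoes are equal. Divide both waveforms by the $L^1$ norm of this echo, so that (1) holds.

Both noises cover the whole medium, and the recordings are identical. So with unrestricted waveforms, any two pipes with the same damping can produce the same recording. The same holds for round three-spheres of different radii.

### Noise far from the sensor

Let $K$ be a closed connected manifold of dimension at least two that has simple spectrum and satisfies (H2). Give $M=[0,1]\times K$ the product metric. Let $\rho_1(s)$ be a weight that equals the same constant near both ends and is not symmetric about $s=1/2$. Put $\rho_2(s)=\rho_1(1-s)$. Place the sensor at the same point near $s=0$ in both media.

For all but countably many rescalings of $K$, both spectra are simple. A periodic ray either projects to a periodic geodesic of $K$ or has constant projection, so (H2) holds. Both media are therefore nondegenerate for almost every sensor position.

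They are not isomorphic. An isomorphism would preserve the boundary component nearest to the sensor. It would then preserve $s$, which forces $\rho_1=\rho_2$.

Now separate variables. For an eigenvalue $\beta$ of $K$, put $k^2=\omega^2-\beta$. The one-dimensional Green function between $s$ near $0$ and $s'$ near $1$ is
$$
\frac{\cos ks\,\cos k(1-s')}{b(k)},
$$
and the Wronskian $b$ is unchanged when the weight is reflected. So every event near $s=1$ has the same echo in both media.

Thus, for general media of dimension $n\ge3$, covering an arbitrary open set does not suffice in (a). Ylinen [11] proves a related nonuniqueness result for active measurements with disjoint sources and receivers.
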